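\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{thm}{Theorem}

\newcommand{\aff}{{\operatorname{a}}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\DA}{\bfD_{W_\aff}}
\newcommand{\DW}{\bfD_{W}}
\newcommand{\DQ}{\bfD_{Q^\vee}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\dia}{\diamond}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
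\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CH}{CH}

\title[The centre of the formal affine Demazure algebra]{On the centre of the formal affine Demazure algebra over an arbitrary ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xiong, Zainoulline and Zhong proved that over a $\bbQ$-algebra the formal Peterson subalgebra is obtained from the centre of the formal affine Demazure algebra by extension of scalars. We determine what happens over an arbitrary commutative ring and for an arbitrary formal group law.

Our main result lists all central elements by an explicit formula and identifies the comparison map with a direct sum of Borel maps of finite partial flag varieties. This gives a necessary and sufficient condition for the centre to generate. We also show that if $2$ is not a zero divisor, then the Demazure algebra is the full endomorphism ring of the Peterson subalgebra over the centre. For integral cobordism and $K$-theory we find all root data for which the comparison map is surjective, and all those for which it is injective.
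\end{abstract}

\maketitle

\section{Introduction}

The Peterson subalgebra of the affine nil-Hecke algebra describes the torus-equivariant homology of the affine Grassmannian \cite{P97,LS10}. Its $K$-theoretic version was constructed in \cite{LSS10}, and Zhong \cite{Z23} extended the construction to any oriented cohomology theory $h$. The outcome is the formal Peterson subalgebra $\DQ$, a commutative subring of the small torus formal affine Demazure algebra (FADA) $\DA$.

Let $F$ be the formal group law of $h$ over $R=h(pt)$. Let $G$ be a simple group with maximal torus $T$, character lattice $\Lambda$ and Weyl group $W$, and let $S=h_T(pt)$ be the formal group algebra of $\Lambda$. Write $\DW$ for the FADA of the finite root system and $Z$ for the centre of $\DA$. The main theorem of Xiong, Zainoulline and Zhong \cite[Theorem~1 and \S4]{XZZ} states that the multiplication maps
\[
\Theta\colon S\otimes_{S^W}Z\longrightarrow \DQ,\qquad
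\Xi\colon \DW\otimes_{S^W}Z\longrightarrow \DA
\]
are isomorphisms if $\bbQ\subseteq R$. This hypothesis excludes integral cohomology, integral $K$-theory and algebraic cobordism. The purpose of this paper is to describe $Z$, $\Theta$ and $\Xi$ without it.

For a dominant element $\la$ of the coroot lattice $Q^\vee$ let $W_\la\subseteq W$ be its stabilizer and $P_\la$ the corresponding parabolic subgroup. Let $\bfD^*_{W/W_\la}$ be the algebraic model of $h_T(G/P_\la)$ from \cite{CZZ2,CZZ3}, and let
\[
\rho_\la\colon S\otimes_{S^W}S^{W_\la}\longrightarrow \bfD^*_{W/W_\la}
\]
be its Borel map. For regular $\la$ this is the Borel map $\rho\colon S\otimes_{S^W}S\to\DW^*$ of $G/B$. Our main result holds for all $R$, $F$ and $\Lambda$ for which the FADA is defined.

\begin{thm}[cf. Theorem~\ref{thm:main}]\label{thm:A}
There are explicit isomorphisms of $S^W$-modules and of $S$-modules, respectively,
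\[
Z\cong\bigoplus_{\la\text{ dominant}}S^{W_\la},\qquad
\DQ\cong\bigoplus_{\la\text{ dominant}}\bfD^*_{W/W_\la},
\]
under which $\Theta$ becomes $\bigoplus_\la\rho_\la$. The map $\Xi$ is a direct sum of $|W|$ copies of $\Theta$.
\end{thm}

So the kernels and cokernels of $\Theta$ and $\Xi$ are determined by finitely many maps attached to the finite root system. In particular, we obtain the exact range of validity of \cite[Theorem~1]{XZZ}. It turns out to be the exact range of \cite[Theorem~3]{XZZ} as well, which is condition (e) below.

\begin{thm}[cf. Theorems~\ref{thm:crit} and~\ref{thm:dual}]\label{thm:B}
The following are equivalent:
\begin{itemize}
\item[(a)] $Z$ generates $\DQ$ over $S$, or $Z$ generates $\DA$ over $\DW$;
\item[(b)] $\Theta$ and $\Xi$ are isomorphisms;
\item[(c)] $\DA$ is an Azumaya algebra over $Z$;
\item[(d)] the finite Borel map $\rho$ is surjective;
\item[(e)] the restriction map $\HH_0(\DA^*)\to\DQ^*$ is an isomorphism.
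\end{itemize}
\end{thm}

For complete $S$ these conditions hold as soon as the torsion index of $G$ is invertible in $R$, and for cohomology and cobordism inverting it is necessary (Corollary~\ref{cor:torsion}). When they fail, the FADA can still be recovered from the Peterson subalgebra and the centre.

\begin{thm}[cf. Theorem~\ref{thm:end}]\label{thm:C}
If $2$ is not a zero divisor in $R$, then $\DA\cong\End_Z(\DQ)$.
\end{thm}

The assumption on $2$ cannot be dropped (Example~\ref{ex:char2}). Our last result shows that over the integers $\Theta$ often has a kernel.

\begin{thm}[cf. Theorem~\ref{thm:cob}]\label{thm:D}
For algebraic cobordism, $\Theta$ is surjective exactly when $G$ is $\mathrm{SL}_{n+1}$ or $\mathrm{Sp}_{2n}$. For $K$-theory, it is surjective exactly when $G$ is simply connected. In both theories the only further groups for which $\Theta$ is injective are the groups $\mathrm{SO}_{2n+1}$.
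\end{thm}

For other theories Theorem~\ref{thm:A} reduces the injectivity of $\Theta$ to that of the maps $\rho_\la$, but we do not classify the cases where it holds without surjectivity.

For ordinary homology with complex coefficients, the description of $Z$ in Theorem~\ref{thm:A} is the one behind the monopole formula of Braverman, Finkelberg and Nakajima, and our central elements lift their dressed monopole operators \cite[\S2(iii), \S6]{BFN18}. In that case the filtration by spherical orbits splits because its quotients are free. In our setting $S^{W_\la}$ need not be flat over $S^W$, and Bott--Samelson classes depend on reduced words, so a splitting has to be constructed. We use an algebraic counterpart of the equivariant resolutions of affine Schubert varieties given by Richarz \cite[\S3]{Ri13}, who credits Billey--Lakshmibai and Perrin. The resulting splitting is in the spirit of the motivic decompositions of \cite{CGM05}. The implication (d)$\Rightarrow$(b) is a variant, without averaging over $W$, of the argument in \cite[\S4]{XZZ}. Theorem~\ref{thm:C} is an analogue of the double centralizer theorems for Cherednik algebras over $\bbC$ \cite{EG02,Ob04}.

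\medskip

The plan of the paper is the following. In Section~\ref{sec:def} we define the formal Peterson subalgebra over any ring. Section~\ref{sec:bases} deals with bases and push-pull elements. Theorem~\ref{thm:A} is proved in Section~\ref{sec:centre}. Section~\ref{sec:borel} contains Theorem~\ref{thm:C} and the equivalence of (a)--(d). In Section~\ref{sec:ex} we treat type $\hat A_1$ and prove Theorem~\ref{thm:D}, and Section~\ref{sec:dual} concerns condition (e). The facts on the affine Weyl group that we need are collected in the appendix.

\section{The formal Peterson subalgebra over a ring}\label{sec:def}

This section fixes the notation, which mostly follows \cite{XZZ}.

Let $F$ be a formal group law over a nonzero commutative ring $R$. Let $\Phi$ be a reduced irreducible root system with simple roots $\al_i$, $i\in I=\{1,\dots,n\}$, highest root $\theta$, root lattice $Q$ and coroot lattice $Q^\vee$. Let $\Lambda$ be a lattice between $Q$ and the weight lattice, and let $G\supset T$ be the corresponding complex simple group. In \cite{XZZ} one has $\Lambda=Q$.

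The formal group algebra $S=R[[\Lambda]]_F$ of \cite{CPZ13} is topologically generated by elements $x_\om$, $\om\in\Lambda$, with $x_0=0$ and $x_{\om+\om'}=F(x_\om,x_{\om'})$. A basis of $\Lambda$ identifies it with $R[[y_1,\dots,y_n]]$. We call this the \emph{complete case}. For $F=x+y-\beta xy$ we also allow, as in \cite{XZZ}, the \emph{polynomial case}, in which $S$ is the subring $R[y_i,(1-\beta y_i)^{-1}\mid i\in I]$. In both cases the filtration by powers of the augmentation ideal $S_+$ is separated, with associated graded ring $\Sym(\Lambda)\otimes R$.

As is required for the definition of the FADA, we assume that $x_\al$ is regular (not a zero divisor) for each $\al\in\Phi$. This is automatic unless $G=\mathrm{Sp}_{2n}$, $n\ge1$ \cite[Lemma~2.2]{CZZ1}, so it is no restriction for $\Lambda=Q$. Put $\cQ=S[x_\al^{-1}\mid\al\in\Phi]$. We use the basic facts \cite[\S3]{CPZ13} that $x_{-\al}/x_\al$ is a unit of $S$, that $\kappa_\al=x_\al^{-1}+x_{-\al}^{-1}$ lies in $S$, and that $\Delta_\al(a)=(a-s_\al(a))/x_\al$ lies in $S$ for $a\in S$.

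The group $W_\aff=Q^\vee\rtimes W$ acts on $Q^\vee$ by $t_\la w(\mu)=\la+w(\mu)$, and it acts on $\cQ$ through $W$. We regard an affine root $\ga=\al+k\delta$ as the function $\ga(\mu)=\langle\mu,\al\rangle+k$, and we set $x_\ga=x_\al$, $\kappa_\ga=\kappa_\al$, $\Delta_\ga=\Delta_\al$. Put $\al_0=-\theta+\delta$, $s_0=t_{\theta^\vee}s_\theta$ and $I_\aff=I\cup\{0\}$.

The twisted group algebra $\cQ_{W_\aff}$ has the $\cQ$-basis $\eta_u$, $u\in W_\aff$, and the product $c\eta_u\,c'\eta_{u'}=cu(c')\eta_{uu'}$. It contains $\cQ_W=\bigoplus_{w\in W}\cQ\eta_w$ and the commutative ring $\cQ_{Q^\vee}=\bigoplus_\mu\cQ\eta_{t_\mu}$. The FADA $\DA$ is the subring generated by $S$ and the elements
\[
X_i=x_{\al_i}^{-1}(1-\eta_{s_i}),\qquad i\in I_\aff,
\]
and $\DW$ is generated by $S$ and the $X_i$ with $i\in I$. All $\eta_u$ lie in $\DA$. The ring $\cQ_{W_\aff}$ acts on $\cQ_{Q^\vee}$ by
\[
c\eta_u\dia c'\eta_{t_\mu}=cu(c')\eta_{t_{u(\mu)}}.
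\]
For $\xi\in\cQ_{Q^\vee}$, $w\in W$ and $i\in I$ put $w(\xi)=\eta_w\dia\xi=\eta_w\xi\eta_w^{-1}$ and $\Delta_i(\xi)=X_i\dia\xi$. Then
\begin{equation}\label{eq:comm}
X_i\xi=s_i(\xi)X_i+\Delta_i(\xi).
\end{equation}
For $\xi\in S$ this relation also holds for $i=0$, with $s_0(\xi)=s_\theta(\xi)$ and $\Delta_0=\Delta_{-\theta}$.

We define the formal Peterson subalgebra by $\DQ=\DA\cap\cQ_{Q^\vee}$. In \cite{Z23,XZZ} it is defined as $\DA\dia1$, and it is placed inside $\DA$ by means of the small torus GKM conditions in characteristic $0$. The two definitions agree over any ring.

\begin{prop}\label{prop:pet}
We have $\DA=\DQ\DW=\DW\DQ$ and $\DQ=\DA\dia1$. In particular, $\DQ$ is a $\DA$-module. The centre of $\DA$ is $Z=(\DQ)^W$.
\end{prop}

\begin{proof}
The ring $\DQ$ is stable under conjugation by $W$, hence by \eqref{eq:comm} under $\Delta_i$ for $i\in I$. Again by \eqref{eq:comm}, $\DQ\DW=\DW\DQ$ is a subring. The element $X_{-\theta}=x_{-\theta}^{-1}(1-\eta_{s_\theta})$ is $W$-conjugate to some $X_i$ with $i\in I$, so it lies in $\DW$. We have
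\[
X_0=x_{-\theta}^{-1}(1-\eta_{t_{\theta^\vee}})+\eta_{t_{\theta^\vee}}X_{-\theta}.
\]
The first summand therefore lies in $\DA\cap\cQ_{Q^\vee}$, and so $X_0\in\DQ\DW$. Thus $\DA=\DQ\DW$. Since $\DW\dia1=S$, we get $\DA\dia1=\DQ$.

Conjugation by $\eta_{t_\la}$ sends $c\eta_{t_\mu w}$ to $c\eta_{t_{\mu+\la-w(\la)}w}$. A central element has finite support, so it involves only terms with $w=e$. Hence it lies in $(\DQ)^W$. Conversely, $(\DQ)^W$ commutes with $\cQ$ and with all $\eta_u$.
\end{proof}

\section{Bases and push-pull elements}\label{sec:bases}

The results of this section are essentially known. The bases go back to \cite{CZZ1,Z23}, the duality to \cite{CZZ2}, and the residue conditions to \cite{GKV97}. We give short proofs, since we need the statements for all finite parabolic subgroups of $W_\aff$ and with no assumption on $R$.

For $u\in W_\aff$ and $\mu\in Q^\vee$ consider the finite sets of positive affine roots
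\[
N(u)=\{\ga>0\mid u^{-1}(\ga)<0\},\qquad N(\mu)=\{\ga>0\mid\ga(\mu)<0\}.
\]
Let $\ell(u)$, $\ell(\mu)$ be their cardinalities and $d_u$, $d_\mu$ the products of the $x_\ga$ over them. We call $z\in\cQ_{W_\aff}$ \emph{$u$-monic} and $\xi\in\cQ_{Q^\vee}$ \emph{$\mu$-monic} if
\[
z\in d_u^{-1}\eta_u+\sum_{\ell(v)<\ell(u)}\cQ\eta_v,\qquad
\xi\in d_\mu^{-1}\eta_{t_\mu}+\sum_{\ell(\nu)<\ell(\mu)}\cQ\eta_{t_\nu}.
\]
For example, if $X_{I_u}$ is the product of the $X_i$ along a reduced word $I_u$ of $u$, then $(-1)^{\ell(u)}X_{I_u}$ is $u$-monic. Lemma~\ref{lem:A1} gives at once:

\begin{lemma}\label{lem:monic}
If $z$ is $u$-monic, $\xi$ is $\mu$-monic and $\ell(u(\mu))=\ell(u)+\ell(\mu)$, then $z\dia\xi$ is $u(\mu)$-monic.\qed
\end{lemma}

Let $K\subseteq J\subsetneq I_\aff$. Denote by $W_J$ the finite group generated by the $s_j$, $j\in J$, by $\Phi_J$ its root system, and by $W_J^K$ the set of minimal representatives of $W_J/W_K$. Let $\bfD_J$ be the ring generated by $S$ and the $X_j$, $j\in J$. It acts on the free $\cQ$-module $\cQ_{J/K}$ on the cosets $[u]=uW_K$ by the rule $c\eta_w\cdot c'[u]=cw(c')[wu]$. Put
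\[
\bfD_{J/K}=\bfD_J\cdot[e],\qquad
x_{J/K}=\prod_{\ga\in\Phi_J^+\setminus\Phi_K}x_{-\ga}\in S^{W_K},\qquad
Y_{J/K}=\sum_{u\in W_J^K}\eta_u\frac1{x_{J/K}}.
\]
If $v$ is the longest element of $W_J^K$, then $v(x_{J/K})=d_v$. So the push-pull element $Y_{J/K}$ is $v$-monic.

\begin{lemma}\label{lem:poles}
{\rm(i)} If $\sum_{u\in W_J^K}c_u[u]\in\bfD_{J/K}$, then $u(x_{J/K})c_u\in S$ for all $u$.

\noindent{\rm(ii)} For any choice of reduced words, $\bfD_J=\sum_{u\in W_J}SX_{I_u}$.
\end{lemma}

\begin{proof}
By \eqref{eq:comm} the monomials in the $X_j$ span $\bfD_J$ as a left $S$-module. For a monomial, both assertions follow by specialization from the universal case. So we may assume that $\Lambda=Q$ and that $R$ is the Lazard ring $\bbL$, or $\bbZ[\beta]$ in the polynomial case. Then $S$ is a domain of characteristic $0$, and every root is part of a basis of $\Lambda$. Hence the $x_\ga$, $\ga\in\Phi_J^+$, are pairwise non-associate primes. Let $v_\ga=v_{-\ga}$ be the corresponding valuations.

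Write $c_u$ for the coefficient of the coset of any $u\in W_J$. Let $M\subseteq\cQ_{J/K}$ consist of the elements with coefficients in $S[x_\ga^{-1}\mid\ga\in\Phi_J]$ such that for all $\ga\in\Phi_J$ and all $u$
\[
v_\ga(c_u)\ge-1,\qquad v_\ga\Big(\sum_{[u']\in\{[u],[s_\ga u]\}}c_{u'}\Big)\ge0.
\]
The sum runs over an orbit of $s_\ga$ and has one or two terms. The set $M$ contains $[e]$ and is stable under $S$ and $W_J$.

We check that it is stable under $X_j$. Put $\ga=\al_j$ and $s=s_j$. For $h\in M$ the element $h-\eta_sh\in M$ has coefficients $c'_u=c_u-s(c_{su})$. We must show that $v_\ga(c'_u)\ge0$ and that the sums of the $c_u'$ over $s$-orbits have valuation at least $1$. Since $s$ acts trivially on $S/x_\ga S$, the inequality $v_\ga(c)\ge0$ implies $v_\ga(c-s(c))\ge1$. This settles the orbit sums, and with them the cosets fixed by $s$. For the other cosets put $b=x_\ga c_u$. Then
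\[
c'_u=\kappa_\ga b-\frac{b-s(b)}{x_{-\ga}}-s(c_u+c_{su})
\]
has nonnegative valuation. Thus $\bfD_{J/K}\subseteq M$.

Now (i) follows, because $[s_\ga u]\ne[u]$ exactly when $x_\ga$ divides $u(x_{J/K})$. For (ii) take $K=\emptyset$, and let $u$ have maximal length in the support of an element of $\bfD_J$. If $\ga\in\Phi_J^+\setminus N(u)$, then $\ell(s_\ga u)>\ell(u)$, so $v_\ga(c_u)\ge0$. Hence $d_uc_u\in S$. We subtract $(-1)^{\ell(u)}d_uc_uX_{I_u}$ and continue by induction.
\end{proof}

\begin{corollary}\label{cor:bases}
{\rm(i)} The $X_{I_u}$, $u\in W_\aff$, form a basis of $\DA$ as a left and as a right $S$-module. The same holds for $\bfD_J$ with $u\in W_J$.

\noindent{\rm(ii)} The $X_{I_u}[e]$, $u\in W_J^K$, form an $S$-basis of $\bfD_{J/K}$.

\noindent{\rm(iii)} If $\xi_\mu\in\DQ$ is $\mu$-monic for every $\mu\in Q^\vee$, then the $\xi_\mu$ form an $S$-basis of $\DQ$. They also form a basis of $\DA$ as a left and as a right $\DW$-module.
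\end{corollary}

\begin{proof}
Linear independence follows in all cases from triangularity. By Lemma~\ref{lem:poles}(ii) for $|J|=2$, the $X_i$ satisfy the braid relations modulo the $S$-span of shorter monomials. Together with $X_i^2=\kappa_{\al_i}X_i$, relation \eqref{eq:comm} and Tits' solution of the word problem in Coxeter groups, this gives (i) by induction on the length of a monomial.

For (ii) choose the reduced word of $uv$, where $u\in W_J^K$ and $v\in W_K$, to be the concatenation of $I_u$ and $I_v$, and note that $X_k[e]=0$ for $k\in K$. In the same way $\DQ=\DA\dia1$ is spanned by the $X_{I_u}\dia1$ with $u$ minimal in $uW$. Up to sign these elements are $u(0)$-monic, by Lemmas~\ref{lem:monic} and~\ref{lem:A1}. Any other monic family in $\DQ$ differs from this one by a unitriangular matrix over $S$. The last assertion follows from Proposition~\ref{prop:pet}, since the $\xi_\mu$ form a left and a right $\cQ_W$-basis of $\cQ_{W_\aff}$.
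\end{proof}

\begin{prop}\label{prop:dual}
The formula
\[
\Big(\sum_uc_u[u],\ \sum_uc'_u[u]\Big)=\sum_{u\in W_J^K}u(x_{J/K})\,c_uc'_u
\]
defines a perfect $S$-valued pairing on $\bfD_{J/K}$. The map $a\mapsto Y_{J/K}\,a[e]$ is a bijection from $S^{W_K}$ onto $(\bfD_{J/K})^{W_J}$, and $(Y_{J/K}\,a[e],[u])=u(a)$.
\end{prop}

\begin{proof}
The form is $W_J$-equivariant on $\cQ_{J/K}$, so
\[
\Delta_{\al_j}\big((h,h')\big)=(X_jh,h')+(\eta_{s_j}h,X_jh').
\]
Hence the set of $h$ with $(h,\bfD_{J/K})\subseteq S$ is stable under $S$, $W_J$ and the $X_j$. It contains $[e]$ by Lemma~\ref{lem:poles}(i). Thus the form is $S$-valued on $\bfD_{J/K}$.

By triangularity, its determinant in the basis $X_{I_u}[e]$ equals $\prod_u u(x_{J/K})/d_u^2$. Fix $\ga\in\Phi_J^+$. A factor $x_{\pm\ga}$ occurs in $u(x_{J/K})$ when $u^{-1}(\ga)\notin\Phi_K$, and it occurs in $d_u$ when moreover $u^{-1}(\ga)<0$. These conditions depend only on $[u]$, and $[u]\mapsto[s_\ga u]$ changes the sign of $u^{-1}(\ga)$. So $x_{\pm\ga}$ occurs equally often in the numerator and in the denominator, and the determinant is a unit.

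The formula $(Y_{J/K}\,a[e],[u])=u(a)$ is immediate. It shows that $Y_{J/K}\,a[e]$ pairs with $X_{I_u}[e]$ to an iterated divided difference $\Delta_{I_u}(a)\in S$. As the pairing is perfect, the $W_J$-invariant element $Y_{J/K}\,a[e]$ lies in $\bfD_{J/K}$. Conversely, an invariant element of $\bfD_{J/K}$ is determined by its coefficient $c_e$, and $x_{J/K}c_e\in S^{W_K}$ by Lemma~\ref{lem:poles}(i).
\end{proof}

\section{The centre of the FADA}\label{sec:centre}

We now prove Theorem~\ref{thm:A}. The key step is to construct a basis of $\DQ$ whose members have the symmetries of the corresponding Schubert varieties. For $\mu\in Q^\vee$ put
\[
J(\mu)=\{i\in I_\aff\mid\al_i(\mu)\le0\}.
\]
This is a proper subset of $I_\aff$, because the constant function $\delta=1$ is a positive combination of the $\al_i$.

\begin{prop}\label{prop:xi}
Put $\xi_0=1$. For $\mu\ne0$ let $J=J(\mu)$, let $w_J$ be the longest element of $W_J$, and put
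\[
\mu'=w_J(\mu),\qquad K=J\cap J(\mu'),\qquad \xi_\mu=Y_{J/K}\dia\xi_{\mu'}.
\]
This recursion terminates. Each $\xi_\mu$ lies in $\DQ$, is $\mu$-monic, and is invariant under the $\dia$-action of $W_{J(\mu)}$.
\end{prop}

\begin{proof}
We use induction on $\ell(\mu)$. For $\mu=0$ we have $J(0)=I$, and the claims are clear. Let $\mu\ne0$. Then $\al_j(\mu)<0$ for some $j\in J$. Since $w_J$ sends the $\al_j$, $j\in J$, to their negatives in some order, we have $\al_j(\mu')\ge0$ for all $j\in J$, and
\[
K=\{j\in J\mid\al_j(\mu')=0\}\ne J.
\]
The longest element $v$ of $W_J^K$ lies in $w_JW_K$, so $v(\mu')=\mu$. By Lemma~\ref{lem:A2}, $\ell(\mu)=\ell(v)+\ell(\mu')>\ell(\mu')$. Thus the induction hypothesis applies to $\mu'$, and $\xi_\mu$ is $\mu$-monic by Lemma~\ref{lem:monic}.

Since $K\subseteq J(\mu')$, the element $\xi_{\mu'}$ is $W_K$-invariant. Hence $c[u]\mapsto c\eta_u\dia\xi_{\mu'}$ is a well-defined $\bfD_J$-linear map $\cQ_{J/K}\to\cQ_{Q^\vee}$. It takes $\bfD_{J/K}$ into $\bfD_J\dia\xi_{\mu'}\subseteq\DQ$, and it takes $Y_{J/K}[e]$ to $\xi_\mu$. By Proposition~\ref{prop:dual}, $\xi_\mu$ lies in $\DQ$ and is $W_J$-invariant.
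\end{proof}

Let $Q^\vee_{\ge0}$ be the set of dominant elements of $Q^\vee$. For $\la\in Q^\vee_{\ge0}$ put $K(\la)=\{i\in I\mid\al_i(\la)=0\}$, so that $W_\la=W_{K(\la)}$. Write $\bfD_{W/W_\la}=\bfD_{I/K(\la)}$, and let $\bfD^*_{W/W_\la}$ be its $S$-linear dual. An element of the dual is determined by its values on the cosets $[u]$. The Borel map is
\[
\rho_\la\colon S\otimes_{S^W}S^{W_\la}\to\bfD^*_{W/W_\la},\qquad \rho_\la(b\otimes a)([u])=b\,u(a).
\]
For $a\in S^{W_\la}$ define
\[
z_\la(a)=Y_{I/K(\la)}\dia(a\xi_\la)=\sum_{w\in W/W_\la}w\Big(\frac{a\,\xi_\la}{x_{I/K(\la)}}\Big).
\]

\begin{theorem}\label{thm:main}
{\rm(i)} Sending $[e]\in\bfD_{W/W_\la}$ to $\xi_\la$ gives an isomorphism of $\DW$-modules
\[
\bigoplus_{\la\in Q^\vee_{\ge0}}\bfD_{W/W_\la}\xrightarrow{\ \sim\ }\DQ .
\]
{\rm(ii)} The maps $z_\la$ give an isomorphism of $S^W$-modules $\bigoplus_{\la\in Q^\vee_{\ge0}}S^{W_\la}\xrightarrow{\sim}Z$.

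\noindent{\rm(iii)} These isomorphisms and the pairings of Proposition~\ref{prop:dual} identify $\Theta$ with $\bigoplus_\la\rho_\la$. In particular,
\[
\ker\Theta\cong\bigoplus_{\la\in Q^\vee_{\ge0}}\ker\rho_\la,\qquad
\coker\Theta\cong\bigoplus_{\la\in Q^\vee_{\ge0}}\coker\rho_\la .
\]
{\rm(iv)} The map $\Xi$ is identified with $\id_{\DW}\otimes_S\Theta$. As a map of $S^W$-modules it is a direct sum of $|W|$ copies of $\Theta$.
\end{theorem}

\begin{proof}
(i) Since $K(\la)\subseteq J(\la)$, the element $\xi_\la$ is $W_\la$-invariant. So the map is well defined and $\DW$-linear. It sends the basis element $X_{I_u}[e]$, $u\in W_I^{K(\la)}$, to $X_{I_u}\dia\xi_\la$. Up to sign this element is $u(\la)$-monic, by Lemmas~\ref{lem:monic} and~\ref{lem:A2}. Every $\mu\in Q^\vee$ equals $u(\la)$ for exactly one such pair $(\la,u)$. By Corollary~\ref{cor:bases}, the map takes a basis to a basis.

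(ii) Take $W$-invariants in (i) and apply Propositions~\ref{prop:pet} and~\ref{prop:dual}.

(iii) The element $\Theta(b\otimes z_\la(a))$ corresponds under (i) to $b\,Y_{I/K(\la)}\,a[e]$. Its pairing with $[u]$ is $b\,u(a)$.

(iv) By Corollary~\ref{cor:bases}, the multiplication map $\DW\otimes_S\DQ\to\DA$ is bijective, and $\DW$ is a free right $S$-module of rank $|W|$.
\end{proof}

The decomposition also determines the product in $Z$ up to lower terms. Put $|\mu|=\sum_{\al\in\Phi^+}|\al(\mu)|$.

\begin{prop}
For $a\in S^{W_\la}$ and $a'\in S^{W_{\la'}}$ we have
\[
z_\la(a)\,z_{\la'}(a')\in z_{\la+\la'}(aa')+\sum_{|\nu|<|\la+\la'|}z_\nu(S^{W_\nu}).
\]
Thus $Z$ has a filtration whose associated graded ring is the subring $\bigoplus_{\la\in Q^\vee_{\ge0}}S^{W_\la}e^\la$ of the group ring $S[Q^\vee]$.
\end{prop}

\begin{proof}
For antidominant $\mu$ we have $\ell(\mu)=|\mu|$ and $d_\mu=\prod_{\al\in\Phi^+}x_\al^{-\al(\mu)}$, which is multiplicative in $\mu$. Let $w_0$ be the longest element of $W$. The term of maximal length in $z_\la(a)$ is $w_0(a)d_{w_0(\la)}^{-1}\eta_{t_{w_0(\la)}}$. The support of $z_\la(a)$ is $W$-stable, so its points outside $W\la$ satisfy $|\mu|<|\la|$. Hence the top components of a central element can be read off from its coefficients at the antidominant points with the largest $|\mu|$.

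Let $\mu$, $\mu'$ lie in the supports of the two factors. Then $|\mu+\mu'|\le|\la+\la'|$. Equality forces $\mu\in W\la$ and $\mu'\in W\la'$, and no root can take opposite signs on $\mu$ and $\mu'$. If in addition $\mu+\mu'$ is antidominant, then $\mu=w_0(\la)$ and $\mu'=w_0(\la')$. The claim follows.
\end{proof}

\section{Borel isomorphisms and the double centralizer}\label{sec:borel}

Here we decide when $\Theta$ and $\Xi$ are isomorphisms, and we prove Theorem~\ref{thm:C}.

Put $\mathbf{x}=x_{I/\emptyset}$ and $Y=Y_{I/\emptyset}$. By Proposition~\ref{prop:dual}, $YS$ is the set of elements of $\DW$ fixed by left multiplication by $W$, so $Y\DW=YS$. Also $zY=(z\dia1)Y$ for $z\in\DW$. Hence the additive span $SYS$ is the two-sided ideal of $\DW$ generated by $Y$. The pairing identifies it with the image of the Borel map $\rho\colon S\otimes_{S^W}S\to\DW^*$, so that
\begin{equation}\label{eq:coker}
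\coker\rho\cong\DW/SYS.
\end{equation}
The annihilator of this left $S$-module is the ideal $\ff=S\cap SYS$. If $c=\sum_ia_iYb_i\in\ff$, then for all $\xi\in\DQ$
\begin{equation}\label{eq:frob}
c\,\xi=\sum_ia_i\cdot\big(Y\dia(b_i\xi)\big).
\end{equation}
Each $\xi\mapsto Y\dia(b_i\xi)$ is a $Z$-linear map $\DQ\to Z$ which takes $S$ to $S^W$.

\begin{lemma}\label{lem:cond}
{\rm(i)} The annihilator of $\coker\Theta$ in $S$ is $\ff$, and $\ff\cdot\ker\Theta=0$.

\noindent{\rm(ii)} If $2$ is regular in $R$, then $\ff\cap S^W$ contains a regular element of $S$.

\noindent{\rm(iii)} If $2$ is regular in $R$ and $S$ is flat over $S^W$, then $\Theta$ is injective.
\end{lemma}

\begin{proof}
(i) For $c$ as above put $\Theta'(\xi)=\sum_ia_i\otimes Y\dia(b_i\xi)$. Then $\Theta\Theta'=c$ by \eqref{eq:frob}. For $a\in S$ and $z\in Z$ we have
\[
\Theta'(az)=\sum_ia_i\big(Y\dia(b_ia)\big)\otimes z=ca\otimes z,
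\]
so $\Theta'\Theta=c$. Thus $\ff$ kills the kernel and the cokernel. On the other hand, $\coker\rho$ is a summand of $\coker\Theta$ by Theorem~\ref{thm:main}.

(ii) Let $w\ne e$. By Minkowski's lemma, $w$ is not congruent to the identity of $\Lambda$ modulo any $m\ge3$. By the Smith normal form of $w-1$, there is $\om\in\Lambda$ such that $w(\om)-\om$ is a primitive vector or twice a primitive vector. Put $b_w=x_\om$. Then $w(b_w)-b_w$ has a regular initial form, so it is regular. The image under $\rho$ of
\[
\prod_{w\ne e}\big(w(b_w)\otimes1-1\otimes b_w\big)
\]
vanishes at all $w\ne e$ and takes a regular value $c_0$ at $e$. It corresponds to $c_0/\mathbf{x}\in SYS$. So $c_0\in\ff$, and $\prod_{w\in W}w(c_0)$ is the required element.

(iii) The element from (ii) acts injectively on $Z$, hence on $S\otimes_{S^W}Z$, and it kills $\ker\Theta$.
\end{proof}

\begin{lemma}\label{lem:pure}
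Let $c\in S$ and $z\in\DA$. If $z\dia\DQ\subseteq c\,\DQ$, then $z\in c\,\DA$.
\end{lemma}

\begin{proof}
Write $z=\sum_{u\in U}c_uX_{I_u}$. After discarding terms we may assume that no $c_u$ lies in $cS$, and we must show that $U$ is empty. Otherwise take $u\in U$ of maximal length, choose $\mu$ as in Lemma~\ref{lem:A3}, and put $m=\ell(u)+\ell(\mu)$. For $u'\in U$, the support of $X_{I_{u'}}\dia\xi_\mu$ consists of points of length at most $m$, and only $u'(\mu)$ can have length $m$. By Lemma~\ref{lem:monic}, the coefficient of the basis element $\xi_{u(\mu)}$ in $z\dia\xi_\mu$ is therefore $\pm c_u$. So $c_u\in cS$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:end}
The homomorphism $\DA\to\End_Z(\DQ)$ given by the $\dia$-action is injective. It is bijective if $2$ is regular in $R$ or if $\rho$ is surjective.
\end{theorem}

\begin{proof}
Injectivity is Lemma~\ref{lem:pure} with $c=0$. Under either hypothesis there is a regular element $c=\sum_ia_iYb_i$ in $\ff\cap S^W$; in the second case take $c=1$. Let $\varphi\in\End_Z(\DQ)$ and put $z=\sum_i\varphi(a_i)Yb_i\in\DA$. Since $c\in Z$, formula \eqref{eq:frob} gives $c\,\varphi(\xi)=\varphi(c\xi)=z\dia\xi$ for all $\xi$. By Lemma~\ref{lem:pure}, $z=cz'$ with $z'\in\DA$. As $\DQ$ is free over $S$, we may cancel $c$, and $\varphi(\xi)=z'\dia\xi$.
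\end{proof}

\begin{theorem}\label{thm:crit}
The following are equivalent:
\begin{itemize}
\item[(a)] $\Theta$ or $\Xi$ is surjective;
\item[(b)] $\Theta$ and $\Xi$ are ring isomorphisms;
\item[(c)] $\DA$ is an Azumaya algebra over $Z$;
\item[(d)] $\rho$ is surjective.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} gives (a)$\Rightarrow$(d), since $\rho=\rho_\la$ for regular $\la$. If (d) holds, then $1\in\ff$, and (b) follows from Lemma~\ref{lem:cond}(i) and Theorem~\ref{thm:main}(iv). Clearly (b) implies (a).

Assume (d). Formula \eqref{eq:frob} with $c=1$ provides a finite dual basis, so $\DQ$ is a faithful finitely generated projective $Z$-module. Then (c) follows from Theorem~\ref{thm:end}.

Assume (c). Every two-sided ideal of an Azumaya algebra is generated by an ideal of its centre \cite{AG60}. So $\DA Y\DA=\mathfrak{a}\DA$ for an ideal $\mathfrak{a}\subseteq Z$. The projection $W_\aff\to W$ induces a surjective ring homomorphism $\pi\colon\DA\to\DW$ with $\pi(X_0)=X_{-\theta}$ and $\pi(\DQ)\subseteq\DW\cap\cQ=S$. Applying it, we get $SYS=\pi(\mathfrak{a})\DW$. The coefficient of $X_{I_{w_0}}$ in $Y$ is $\pm1$, so $\pi(\mathfrak{a})S=S$. Hence $SYS=\DW$, which is (d).
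\end{proof}

Let $t(G)$ be the torsion index. It is the order of the cokernel, in the top degree, of the classical characteristic map $\Sym(\Lambda)\to\CH^*(G/B)$. This map becomes surjective after inverting $t(G)$, and $t(G)=1$ exactly for $\mathrm{SL}_{n+1}$ and $\mathrm{Sp}_{2n}$ \cite{De73}. The link between $t(G)$ and condition (d) is known from \cite{CPZ13,CZZ1}; we recall the argument.

\begin{corollary}\label{cor:torsion}
Let $S$ be complete. If $t(G)\in R^\times$, then $\Theta$ and $\Xi$ are isomorphisms. If they are isomorphisms and a ring homomorphism $R\to R_0$ takes $F$ to the additive law, then $t(G)\in R_0^\times$.

In particular, for cohomology, connective $K$-theory or cobordism with coefficients in a ring $R_0$, they are isomorphisms if and only if $t(G)\in R_0^\times$.
\end{corollary}

\begin{proof}
Let $\epsilon\colon S\to R$ be the augmentation. By Nakayama's lemma, $\rho$ is onto if and only if the $R$-linear map $b\mapsto(\epsilon\Delta_{I_w}(b))_{w\in W}$ from $S$ to $R^{|W|}$ is onto. The operator $\Delta_i$ lowers the $S_+$-adic filtration by one and induces the classical divided difference on $\Sym(\Lambda)\otimes R$. So for $b\in S_+^m$ the coordinates with $\ell(w)<m$ vanish, and those with $\ell(w)=m$ are, up to sign, the coordinates of the classical characteristic map. This proves the first claim. On monomials in the $y_i$ the coordinates are universal polynomials in the coefficients of $F$. Hence surjectivity passes to the additive law over $R_0$, which proves the second claim.
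\end{proof}

\section{The $\hat A_1$ case, cobordism and $K$-theory}\label{sec:ex}

We begin with two examples in rank one, where $\Lambda=Q=\bbZ\al$.

\begin{example}\label{ex:A1}
Here $\coker\rho=S/S\Delta_\al(S)$. The ideal $S\Delta_\al(S)$ is generated by $(x_\al-x_{-\al})/x_\al$, which is a unit multiple of $x_{2\al}/x_\al$. The map $\rho_0$ is the identity of $S$. So Theorem~\ref{thm:main} gives
\[
Z\cong S^W\oplus\bigoplus_{k\ge1}S,\qquad \coker\Theta\cong\bigoplus_{k\ge1}S/(x_{2\al}/x_\al).
\]
In the complete case the cokernel vanishes exactly when $2\in R^\times$. For $K$-theory in the polynomial case each summand is $R[e^{\pm\al}]/(1+e^\al)\cong R$, even if $R=\bbQ$. Thus for $K$-theory \cite[Theorem~1]{XZZ} has to be read with the completed ring $S$.
\end{example}

\begin{example}\label{ex:char2}
Let $R=\mathbb{F}_2$ and let $F$ be additive, so that $W$ acts trivially on $S$. Put $\tau=\eta_{t_{\al^\vee}}$, $\mathfrak{s}=X_0\dia1=(1+\tau)/x_\al$ and $\mathfrak{t}=X_1\dia\mathfrak{s}=(\tau+\tau^{-1})/x_\al^2$. By Corollary~\ref{cor:bases}(iii), $\DQ=S[\mathfrak{t}]\oplus S[\mathfrak{t}]\mathfrak{s}$. Hence $\xi\mapsto\mathfrak{t}^{-1}(X_1\dia\xi)$ is a $Z$-linear endomorphism of $\DQ$. If it came from $z\in\DA$, then $X_1=\mathfrak{t}z$. This is impossible, since the projection $\pi\colon\DA\to\DW$ kills $\mathfrak{t}$ but not $X_1$.
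\end{example}

We turn to arbitrary rank. By cobordism we mean the complete case with the universal law over $R=\bbL$, and by $K$-theory the polynomial case $S=\bbZ[\Lambda]$. The groups $\mathrm{SO}_{2n+1}$ include $\mathrm{SO}_3=\mathrm{PGL}_2$.

\begin{theorem}\label{thm:cob}
{\rm(i)} For cobordism, $\Theta$ is surjective if and only if $G$ is $\mathrm{SL}_{n+1}$ or $\mathrm{Sp}_{2n}$. It is injective if and only if $G$ is $\mathrm{SL}_{n+1}$, $\mathrm{Sp}_{2n}$ or $\mathrm{SO}_{2n+1}$.

\noindent{\rm(ii)} For $K$-theory, $\Theta$ is surjective if and only if $G$ is simply connected. It is injective if and only if $G$ is simply connected or $\mathrm{SO}_{2n+1}$.

The same statements hold for $\Xi$.
\end{theorem}

Elements of the kernel will come from Taylor expansions at torsion points. Call a subgroup $H\subseteq W$ \emph{bad} if it has a one-dimensional character $\chi\ne1$ which is trivial on all reflections in $H$.

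\begin{lemma}\label{lem:kernel}
Let $H$ be bad, let $k$ be a field of characteristic $0$ containing the $|H|$-th roots of unity, and let $\hat S$ be the completion of $\Sym(\Lambda)\otimes k$ at the origin. Let $\phi\colon S\to\hat S$ be an $H$-equivariant ring homomorphism with constant term $\phi_0\colon S\to k$. Suppose that the linear terms of the elements of $\phi(S)$ span $\Lambda\otimes k$, and that $\phi_0\circ w\ne\phi_0$ for all $w\in W\setminus H$. Then $\rho$ is not injective.
\end{lemma}

\begin{proof}
Let $C$ be the quotient of $\hat S$ by the ideal generated by the $H$-invariants without constant term. It is a finite-dimensional local $k$-algebra. We claim that $\chi$ occurs in $C$ at least twice. Otherwise all $\chi$-semi-invariant polynomials are multiples of one homogeneous semi-invariant $f$. If $\chi$ is trivial on the stabilizer of a geometric point, then some $\chi$-semi-invariant is nonzero at that point. So $f$ can vanish only on the fixed spaces of elements $g\in H$ with $\chi(g)\ne1$. These spaces have codimension at least $2$. Hence $f$ is a nonzero constant, which contradicts $\chi\ne1$.

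The map $S\otimes_\bbZ k\to C$ induced by $\phi$ is surjective and $H$-equivariant, and it takes $S^W$ into $k$. Choose $\chi$-semi-invariants $a,b\in S\otimes_\bbZ k$ with linearly independent images in $C$. For $w\notin H$ choose $b_w\in S$ with $\phi_0(w(b_w))\ne\phi_0(b_w)$. Consider
\[
(a\otimes b-b\otimes a)\prod_{w\notin H}\big(w(b_w)\otimes1-1\otimes b_w\big)\in(S\otimes_{S^W}S)\otimes_\bbZ k.
\]
It is killed by $\rho\otimes k$: the first factor vanishes on $H$, and the product vanishes outside $H$. In the local ring $C\otimes_kC$ the first factor has a nonzero image and the other factors become units. So $\rho\otimes k$ is not injective. Since $k$ is flat over $\bbZ$, neither is $\rho$.
\end{proof}

We use two theorems of Steinberg \cite[Theorems~2.27 and~2.28]{St75}. If a prime $p$ divides $|\pi_1(G)|$, then some element of order $p$ has a disconnected centralizer. If $p$ is a torsion prime of $G$, then some elementary abelian $p$-subgroup has a disconnected centralizer. Every simple group other than $\mathrm{SL}_{n+1}$ and $\mathrm{Sp}_{2n}$ has a torsion prime.

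\begin{lemma}\label{lem:bad}
Let $G\ne\mathrm{SO}_{2n+1}$, and let $A$ be minimal among the elementary abelian $p$-subgroups with disconnected centralizer. After conjugation $A$ lies in $T$, and its pointwise stabilizer $H\subseteq W$ is bad.
\end{lemma}

\begin{proof}
Write $A=A'\times\langle t\rangle$ with $t\ne1$. The group $G'=C_G(A')$ is connected and reductive. A maximal torus of $G'$ through $t$ contains the central subgroup $A'$, so we may assume $A\subset T$. The component group of $C_G(A)=C_{G'}(t)$ is abelian. Indeed, choose a central isogeny onto $G'$ from a group with simply connected derived subgroup. In that group centralizers of semisimple elements are connected, so the commutator with a lift of $t$ embeds the component group into the kernel of the isogeny.

This component group equals $H/H^\circ$, where $H^\circ$ is generated by the $s_\al$ with $\al|_A=1$. If $s_\al\in H$, then $\al^\vee(\al(g))=1$ for all $g\in A$. A coroot $\al^\vee\colon\bbC^\times\to T$ is injective unless $\langle\al^\vee,\Lambda\rangle=2\bbZ$, which happens only for $\mathrm{SO}_{2n+1}$. So all reflections of $H$ lie in $H^\circ$, and any nontrivial character of $H/H^\circ$ shows that $H$ is bad.
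\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cob}]
By Theorem~\ref{thm:main}(iv) it suffices to treat $\Theta$. For cobordism, Corollary~\ref{cor:torsion} settles surjectivity and gives bijectivity for $\mathrm{SL}_{n+1}$ and $\mathrm{Sp}_{2n}$. For $K$-theory and simply connected $G$, the map $\rho$ is an isomorphism by \cite[Theorem~4.4]{KK90}, so $\Theta$ is bijective by Theorem~\ref{thm:crit}.

Let $G=\mathrm{SO}_{2n+1}$, with the standard basis $\varepsilon_i$ of $\Lambda$, and put $q_i=x_{\varepsilon_i}x_{-\varepsilon_i}$. Let $S'$ be $\bbL[[q_1,\dots,q_n]]$ for cobordism and $\bbZ[q_1,\dots,q_n]$ for $K$-theory. The squarefree monomials in the $x_{\varepsilon_i}$ form a basis of $S$ over $S'$. Since $x_{\varepsilon_i}-x_{-\varepsilon_i}$ is regular, $S'$ is the ring of invariants of the sign changes. It is free over its subring $S^W$ of symmetric elements. So $\Theta$ is injective by Lemma~\ref{lem:cond}(iii). If it were surjective for $K$-theory, we would have $1=\sum_ia_iYb_i$, that is, $\sum_ia_iw(b_i)=\delta_{w,e}\mathbf{x}$. Then $\mathbf{x}$ would vanish at every point of $T$ with a nontrivial stabilizer. A general point $(-1,t_2,\dots,t_n)$ shows that it does not.

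For all the remaining groups we show that $\rho$ is not injective. Then $\Theta$ is not injective by Theorem~\ref{thm:main}, and not surjective by Theorem~\ref{thm:crit}. Take $A$ and $H$ as in Lemma~\ref{lem:bad}.

For $K$-theory, $G$ is not simply connected, so we can choose $A=\langle t\rangle$. Lemma~\ref{lem:kernel} applies with $k=\bbC$ and $\phi(e^\om)=\om(t)\exp(\om)$.

For cobordism let $|A|=p^r$. Choose a formal group law $F'$ over $\bbZ_p$ whose reduction has height $r$, and let $\bbL\to\bbZ_p$ classify it. The $p$-torsion points of $F'$ over $\overline{\bbQ}_p$ form a group $(\bbZ/p)^r$, which we identify with the character group of $A$. Let $k$ be a finite extension of $\bbQ_p$ containing these points and the $|H|$-th roots of unity, and let $\mathcal{O}$ be its ring of integers. The substitution
\[
x_\om\longmapsto F'(\om|_A,\,x_\om)
\]
converges in the complete local ring $\mathcal{O}[[\Lambda]]_{F'}$ and defines an $H$-equivariant homomorphism from $S$ to that ring. Let $\phi$ be its composition with the map $\mathcal{O}[[\Lambda]]_{F'}\to\hat S$, $x_\om\mapsto\exp_{F'}(\om)$. The linear term of $\phi(x_\om)$ is a nonzero multiple of $\om$, and its constant term is $\om|_A$. So $\phi_0\circ w=\phi_0$ only for $w\in H$, and Lemma~\ref{lem:kernel} applies.
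\end{proof}

\section{The dual and Hochschild homology}\label{sec:dual}

It remains to treat condition (e) of Theorem~\ref{thm:B}. The ring $E=S\otimes_{S^W}S$ acts on $\DA^*=\Hom_S(\DA,S)$ and on $\DW^*$ by $((a\otimes b)f)(z)=af(zb)$. Let $\cI$ be the kernel of the multiplication $E\to S$. For an $E$-module $M$ we have $\HH_0(M)=M/\cI M$. Restriction of functionals to $\DQ$ induces the map $\HH_0(\DA^*)\to\DQ^*$ studied in \cite{XZZ}.

\begin{theorem}\label{thm:dual}
The map $\HH_0(\DA^*)\to\DQ^*$ is a product, indexed by $Q^\vee$, of copies of the map $\HH_0(\DW^*)\to S$, $f\mapsto f(1)$. It is an isomorphism if and only if $\rho$ is surjective.
\end{theorem}

\begin{proof}
First, $S$ is a finitely generated $S^W$-algebra, so that $\cI$ is a finitely generated ideal. This is clear in the polynomial case. In the complete case let $c_j\in S^W\cap S_+$ be the non-leading coefficients of the polynomials $\prod_{w\in W}(y-w(y_i))$. Modulo the $c_j$, the ring $S$ is spanned over $R$ by finitely many monomials. By iteration and completeness, these monomials span $S$ over $S^W$.

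By Corollary~\ref{cor:bases}(iii), $\DA=\bigoplus_\mu\xi_\mu\DW$. The $\xi_\mu$ commute with $S$, so $\DA^*=\prod_\mu\DW^*$ as $E$-modules. The restriction to $\DQ^*=\prod_\mu S$ is evaluation at $1$ in each factor. Since $\cI$ is finitely generated, $\HH_0$ commutes with products. This proves the first claim.

The map $\rho$ is $E$-linear, and the composite $S=\HH_0(E)\to\HH_0(\DW^*)\to S$ is the identity. So the second arrow is bijective if and only if $M=\coker\rho$ satisfies $M=\cI M$. We show that this forces $M=0$. The isomorphism \eqref{eq:coker} is one of $S$-bimodules. Multiplying by $\eta_w$ on the left, we get $M=\cI_wM$ for every $w\in W$, where $\cI_w=(w\otimes1)(\cI)$. Two homomorphisms from $S$ to a field which agree on $S^W$ differ by an element of $W$ \cite[Ch.~V, \S2, no.~2]{Bo}. Hence every prime of $E$ contains some $\cI_w$, and the finitely generated ideal $\prod_w\cI_w$ is nilpotent. Therefore $M=0$.
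\end{proof}

\appendix
\section{}

We prove the three facts on the length function of $Q^\vee$ that were used above. The reflection $s_i$ permutes the positive affine roots other than $\al_i$. Hence
\begin{equation}\label{eq:step}
N(s_i(\mu))=\{\al_i\}\sqcup s_iN(\mu)\qquad\text{if }\al_i(\mu)>0,
\end{equation}
and in all cases $\ell(s_i(\mu))-\ell(\mu)$ is the sign of $\al_i(\mu)$. The closed fundamental alcove is a fundamental domain for $W_\aff$, so every $\mu\in Q^\vee\setminus\{0\}$ has $\al_i(\mu)<0$ for some $i\in I_\aff$.

\begin{lemma}\label{lem:A1}
The minimal element of $t_\mu W$ has length $\ell(\mu)$. For $u\in W_\aff$ we have $\ell(u(\mu))\le\ell(u)+\ell(\mu)$, and in case of equality $d_{u(\mu)}=d_u\,u(d_\mu)$.
\end{lemma}

\begin{proof}
By the remarks above, $\ell(\mu)$ is the least number of simple reflections needed to move $0$ to $\mu$. This gives the first two claims. In case of equality, every letter of a reduced word of $u$ raises the length. Then \eqref{eq:step} gives $N(u(\mu))=N(u)\sqcup uN(\mu)$.
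\end{proof}

\begin{lemma}\label{lem:A2}
Let $J\subsetneq I_\aff$, suppose that $\al_j(\mu)\ge0$ for all $j\in J$, and put $K=\{j\in J\mid\al_j(\mu)=0\}$. Then $\ell(u(\mu))=\ell(u)+\ell(\mu)$ for all $u\in W_J^K$.
\end{lemma}

\begin{proof}
Let $u=s_ju'$ with $\ell(u')<\ell(u)$. Then $u'\in W_J^K$, and $\ga=u'^{-1}(\al_j)$ lies in $\Phi_J^+$. Since $u(\ga)<0$, we have $\ga\notin\Phi_K$. So $\al_j(u'(\mu))=\ga(\mu)>0$, and the claim follows by induction from \eqref{eq:step}.
\end{proof}

\begin{lemma}\label{lem:A3}
Let $U\subset W_\aff$ be finite and $u\in U$. There is $\mu\in Q^\vee$ such that $\ell(u(\mu))=\ell(u)+\ell(\mu)$ and $u'(\mu)\ne u(\mu)$ for all $u'\in U\setminus\{u\}$.
\end{lemma}

\begin{proof}
Let $o$ be a point of the open fundamental alcove. The number $\ell(u(\mu))$ counts the root hyperplanes which strictly separate $u^{-1}(o)$ from $\mu$. It equals $\ell(u)+\ell(\mu)$ whenever the segment from $u^{-1}(o)$ to $\mu$ meets the open fundamental alcove. The points of $Q^\vee\otimes\mathbb{R}$ with this property include all enlargements of the alcove with centre $u^{-1}(o)$, hence arbitrarily large balls. So they include a point of $Q^\vee$ outside the finitely many proper affine subspaces defined by $u'(\mu)=u(\mu)$.
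\end{proof}

\end{document}
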